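\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumitem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{{\rm i}}
\newcommand{\e}{{\rm e}}
\newcommand{\dd}{\,{\rm d}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hol}{\operatorname{Hol}_0}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cf}{\emph{cf.}}
\newcommand{\eg}{\emph{e.g.}}
\newcommand{\lm}{\lambda}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
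\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{On the inverse problem for pseudospectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to an absolute constant, which functions are resolvent norms of bounded Banach space operators. We show that all of them are realised in Hilbert space up to a factor equal to the square root of their logarithm, and that this factor is optimal. We also characterise exactly, by a convexity property of the complement, the planar sets that are pseudospectra of closed Hilbert space operators. Every such set is a pseudospectrum of a direct sum of $2\times2$ matrices. As consequences, we obtain a universal bound for the length of the boundary of a pseudospectrum and describe all compact sets that occur as the set of minima of a resolvent norm.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a closed operator in a complex Banach space. Put $\Psi_T(z):=\|(T-z)^{-1}\|^{-1}$ on the resolvent set and $\Psi_T(z):=0$ on the spectrum. The pseudospectra of $T$ are the sublevel sets
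\begin{equation}
\sigma_\eps(T):=\{z\in\C\,:\,\Psi_T(z)<\eps\},\qquad \eps>0,
\end{equation}
\cf~\cite{Da,TE}. Every non-empty compact set is the spectrum of a diagonal operator. This paper is about the corresponding inverse problem for pseudospectra, which has two forms: which functions are of the form $\Psi_T$, and which sets are of the form $\sigma_\eps(T)$?

The most studied instance is whether $\Psi_T$ can equal a positive constant on an open set. The question goes back to Globevnik \cite{Gl}. Shargorodsky \cite{Sh} showed that this does occur, both for a bounded operator in a Banach space and for an unbounded direct sum of $2\times2$ matrices in $\ell^2$; see also \cite{DS}. B\"ogli and Siegl \cite{BS} proved convergence of pseudospectra in the absence of such open sets and showed that it can fail in their presence. They also proved that, in a complex uniformly convex space, a constant value of the resolvent norm on an open set is its global minimum.

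Several other restrictions are known. The function $\Psi_T$ is $1$-Lipschitz, and on the resolvent set $-\log\Psi_T$ is subharmonic and $1/\Psi_T$ is locally semiconvex, \cf~\cite{Da,PY}. Pseudospectra of matrices are never pointed outward, a fact attributed to Trefethen in \cite[p.~89]{BLO}. Recently, Cornean, Garde and Jensen \cite{CGJ} showed that a Hilbert space resolvent norm grows at least quadratically along suitable short segments from every point that is not a global minimum. In the opposite direction, Pal and Yakubovich \cite{PY} constructed nilpotent matrices whose pseudospectra interlace a given finite chain of nested domains; the levels $\eps$, except for the first, come out of the construction. In the introduction of \cite{PY} they raised the problem of describing all functions $\Psi_T$, for Hilbert or for Banach space operators.

The first main result, Theorem~\ref{thm.fun}, solves this problem for Banach spaces up to a factor of $9$. Apart from the behaviour at infinity, the only constraints are that $\Psi_T$ is Lipschitz and that $1/\Psi_T$ is a supremum of moduli of holomorphic functions. Every function $\Psi$ with these properties is also realised in Hilbert space, up to a factor of order $\sqrt{\log(\e+1/\Psi)}$. This order is optimal, \cf~Example~\ref{ex.sharp}, so it is the exact extent to which resolvent norms distinguish Banach spaces from Hilbert spaces. We do not obtain a description of the functions $\Psi_T$ without any multiplicative loss.

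For a single pseudospectrum we obtain an exact answer, which is the second main result, \cf~Theorem~\ref{thm.set}. A non-empty open set is a pseudospectrum of a closed Hilbert space operator if and only if its complement contains the centre of every sufficiently concentrated isotropic measure that it supports. Moreover, every such set is a pseudospectrum of a direct sum of $2\times2$ matrices. Thus block diagonal operators of the kind used for examples in \cite{Sh,BS} produce all possible shapes. The theorem yields a three-point maximum principle for the resolvent norm. It also shows that every level set, except possibly the one at the global minimum, is locally covered by sixteen Lipschitz graphs, \cf~Corollary~\ref{cor.length}, and it identifies the compact sets that occur at the exceptional level, \cf~Corollary~\ref{cor.plateau}.

Our notation is as follows. The spectrum and resolvent set of $T$ are $\sigma(T)$ and $\rho(T)$, and $B_r(z)$ is the open disc with centre $z$ and radius $r$. Orthogonal sums of operators are taken on their maximal domains, so that
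\begin{equation}\label{eq.sum}
\Psi_{\diag(T_1,T_2,\dots)}=\inf_k\Psi_{T_k},\qquad
\sigma_\eps(\diag(T_1,T_2,\dots))=\bigcup_k\sigma_\eps(T_k).
\end{equation}
We write $x\lesssim y$ if $x\le Cy$, where $C$ is an absolute constant unless stated otherwise.

\section{Realisation of resolvent norms}\label{sec.fun}

Since $\Psi_{cT}(cz)=c\Psi_T(z)$ for $c>0$, it suffices to describe the functions $\Psi_T$ with $\|T\|\le1$.

\begin{define}\label{def.adm}
A function $\Psi:\C\to[0,\infty)$ is \emph{admissible} if
\begin{enumerate}[label=\rm{\alph*)}]
\item $|\Psi(z)-\Psi(w)|\le|z-w|$ and $\Psi(z)\ge|z|-1$ for all $z,w\in\C$;
\item there is a family $\F$ of holomorphic functions on $\Omega:=\{\Psi>0\}$ such that $1/\Psi=\sup_{f\in\F}|f|$ on $\Omega$.
\end{enumerate}
\end{define}

If $T$ acts in a non-zero Banach space and $\|T\|\le1$, then $\Psi_T$ is admissible. Indeed, a) follows from the Neumann series, and b) holds with the functions $z\mapsto x^*((T-z)^{-1}x)$, where $\|x\|=\|x^*\|=1$. Section~\ref{sec.proof} contains the proof of the following converse.

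\begin{theorem}\label{thm.fun}
Let $\Psi$ be admissible.
\begin{enumerate}[label=\rm{\roman*)}]
\item There is a bounded operator $A$ in a Banach space with $\sigma(A)=\{\Psi=0\}$ and
\begin{equation}
\frac1{\Psi(z)}\le\|(A-z)^{-1}\|\le\frac9{\Psi(z)},\qquad z\in\Omega.
\end{equation}
\item There is a bounded operator $S$ in a separable Hilbert space with $\sigma(S)=\{\Psi=0\}$ and
\begin{equation}\label{eq.hilbert}
\frac1{\Psi(z)}\lesssim\|(S-z)^{-1}\|\lesssim\frac1{\Psi(z)}\sqrt{\log\Big(\e+\frac1{\Psi(z)}\Big)},\qquad z\in\Omega.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
Claim i) prescribes all pseudospectra at once, since
\[
\{\Psi<\eps\}\subset\sigma_\eps(A)\subset\{\Psi<9\eps\},\qquad\eps>0.
\]
Condition b) says that $\Psi$ equals its associated weight in the sense of \cite{BBT}. It cannot be replaced by subharmonicity of $-\log\Psi$: a resolvent that is $O(|z|^{-3/2})$ near $0$ has at most a simple pole there.
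\end{remark}

The logarithmic factor in \eqref{eq.hilbert} cannot be improved. The obstruction is a quantitative form of the fact that the resolvent norm of a bounded Hilbert space operator is nowhere locally constant. The argument uses orthogonality across dyadic scales, as does the logarithmic gain for Kreiss bounded operators in \cite{BM,CCEL}.

\begin{example}[Optimality of the logarithmic factor]\label{ex.sharp}
For $j\ge3$ let
\[
c_j:=2^{-j},\quad r_j:=2^{-j-3},\quad \delta_j:=4^{-j^2},\quad D_j:=B_{r_j}(c_j),
\]
and put $K:=\{0\}\cup\bigcup_j\partial D_j$. Note that $K\cap B_{3r_j}(c_j)=\partial D_j$. Define
\[
\Psi(z):=\begin{cases}\min\{\delta_j,\dist(z,K)\},&z\in D_j,\\ \dist(z,K),&z\notin\bigcup_jD_j.\end{cases}
\]
This function is admissible. Property a) is clear, since $\Psi$ vanishes on each $\partial D_j$. For b), take the functions $(z-\lm)^{-1}$, $\lm\in K$, and the locally constant functions $\delta_j^{-1}1_{D_j}$.

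Let $S$ be any closed Hilbert space operator with $\sigma(S)=K$ whose resolvent $R(z):=(S-z)^{-1}$ satisfies $\|R(z)\|\ge c/\Psi(z)$ for some $c>0$. We claim that
\begin{equation}\label{eq.sharp}
\limsup_{\Psi(z)\to0+}\frac{\Psi(z)\,\|R(z)\|}{\sqrt{\log(1/\Psi(z))}}\ge\frac1{50}.
\end{equation}
Suppose not. Then, whenever $\Psi(z)>0$ is small enough,
\begin{equation}\label{eq.contra}
\|R(z)\|\le\frac{\sqrt{\log(1/\Psi(z))}}{50\,\Psi(z)}.
\end{equation}
Fix a large $j$ and a unit vector $y$ such that $F(z):=R(z)y$ satisfies $\|F(c_j)\|\ge c/(2\delta_j)$. For $n\ge j+3$ and $\theta\in[0,2\pi]$ put
\[
z_n:=c_j+(r_j-2^{-n})\e^{\ii\theta},\qquad w_n:=c_j+(r_j+2^{-n})\e^{\ii\theta},
\]
\[
d_n:=F(z_{n+1})-F(z_n),\qquad I_n:=\frac1{2\pi}\int_0^{2\pi}\|F(z_n)\|^2\dd\theta.
\]
Expand $F$ in a Taylor series about $c_j$. Parseval's identity and the inequality $(t-s)^2\le t^2-s^2$, $0\le s\le t$, give
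\begin{equation}\label{eq.incr}
\frac1{2\pi}\int_0^{2\pi}\|d_n\|^2\dd\theta\le I_{n+1}-I_n.
\end{equation}
In particular, $I_n$ is non-decreasing. As $z_{j+3}=c_j$ and $\Psi(z_n)=\delta_j$ for $n\le j^2$, we obtain from \eqref{eq.contra} that
\begin{equation}\label{eq.In}
\frac{c^2}{4\delta_j^2}\le I_n\le\frac{j^2}{\delta_j^2},\qquad j+3\le n\le j^2.
\end{equation}

Now let $j+3\le n<j^2$. The resolvent identity reads
\[
R(w_n)F(z)=\frac{F(z)-F(w_n)}{z-w_n}.
\]
Using it at $z=z_n$ and $z=z_{n+1}$, we find
\[
F(w_n)-F(z_n)=4d_n+6\cdot2^{-n}\e^{\ii\theta}R(w_n)d_n.
\]
Since $\Psi(w_n)=2^{-n}$, \eqref{eq.contra} gives $2^{-n}\|R(w_n)\|\le\sqrt n/50$. Hence, for large $j$,
\[
\|F(z_n)\|\le\|F(w_n)\|+\frac{\sqrt n}5\|d_n\|,\qquad
\|F(w_n)\|\le j\,2^{j^2}\le\frac12\sqrt{I_n}.
\]
Taking $L^2$-norms in $\theta$ and using \eqref{eq.incr}, we arrive at
\[
I_{n+1}\ge\Big(1+\frac{25}{4n}\Big)I_n\ge\Big(\frac{n+1}n\Big)^3I_n.
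\]
Thus $I_{j^2}\ge(j/2)^3I_{j+3}$, which contradicts \eqref{eq.In} for large $j$. This proves \eqref{eq.sharp}.
\end{example}

\begin{corollary}
For every bounded operator $T$ in a Banach space there are a bounded Hilbert space operator $S$ with $\sigma(S)=\sigma(T)$ and a constant $C>0$ such that
\[
\frac1C\le\frac{\|(S-z)^{-1}\|}{\|(T-z)^{-1}\|}\le C\sqrt{\log\big(\e+\|(T-z)^{-1}\|\big)},\qquad z\in\rho(T).
\]
There is a single $T$ for which this fails whenever $\sqrt{\log(\e+t)}$ is replaced by a function that is $o(\sqrt{\log t})$ as $t\to\infty$.
\end{corollary}

\begin{proof}
Rescale $T$ and apply Theorem~\ref{thm.fun}~ii) to $\Psi_T$. For the second claim, take the operator that Theorem~\ref{thm.fun}~i) provides for the function in Example~\ref{ex.sharp}.
\end{proof}

\section{Open sets that are pseudospectra}\label{sec.set}

In this section all operators act in Hilbert spaces, and they may be unbounded.

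\begin{define}\label{def.iso}
A finitely supported probability measure $\mu$ on $\C$ is \emph{isotropic with centre $w$} if
\begin{equation}\label{eq.iso}
\int(z-w)\dd\mu(z)=\int(z-w)^2\dd\mu(z)=0.
\end{equation}
A closed set $E\subset\C$ is \emph{isotropically convex at scale $r>0$} if it contains the centre $w$ of every isotropic measure $\mu$ that is supported in $E$ and satisfies
\begin{equation}\label{eq.small}
\int|z-w|^4\dd\mu(z)<r^2\int|z-w|^2\dd\mu(z).
\end{equation}
\end{define}

Condition \eqref{eq.iso} means that $\mu$ has barycentre $w$ and that its covariance matrix is a multiple of the identity.

\begin{theorem}\label{thm.set}
For a non-empty open set $G\subset\C$ the following are equivalent:
\begin{enumerate}[label=\rm{\roman*)}]
\item $G=\sigma_\eps(T)$ for a closed operator $T$ in a Hilbert space and some $\eps>0$;
\item $\C\setminus G$ is isotropically convex at some scale $r>0$;
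\item $G=\sigma_{\eps'}(\diag(Q_1,Q_2,\dots))$ for some $2\times2$ matrices $Q_k$ and some $\eps'>0$.
\end{enumerate}
More precisely, {\rm i)} implies {\rm ii)} with $r=\eps$, and {\rm ii)} implies {\rm iii)} for every $\eps'\in(0,r/10)$. The operator in {\rm iii)} is bounded if and only if $G$ is bounded.
\end{theorem}

We prepare the proof by two lemmas. The first separates a point from an isotropically convex set by a quartic curve.

\begin{lemma}\label{lem.sep}
Let $E$ be isotropically convex at scale $r$, let $0<s<r$ and assume that $0\notin E$. Then there are $a,b\in\C$ such that
\begin{equation}\label{eq.sep}
|z|^4-s^2|z|^2-2\Re(az+bz^2)>0,\qquad z\in E.
\end{equation}
\end{lemma}

\begin{proof}
Put $\Gamma(z):=|z|^{-4}(z,z^2,|z|^4-s^2|z|^2)\in\C^2\times\R$. Since $\Gamma(z)\to(0,0,1)$ as $z\to\infty$, the set $Z:=\Gamma(E)\cup\{(0,0,1)\}$ is compact. Suppose that the origin is a convex combination of points of $Z$. Then there are finitely many points $z_k\in E$, at least one, and weights $\mu_k>0$ with
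\[
\sum_k\mu_kz_k=\sum_k\mu_kz_k^2=0,\qquad\sum_k\mu_k|z_k|^4\le s^2\sum_k\mu_k|z_k|^2<r^2\sum_k\mu_k|z_k|^2.
\]
After normalising the weights we obtain $0\in E$, a contradiction. Hence some real linear functional is positive on $Z$. We scale it to take the value $1$ at $(0,0,1)$ and evaluate it at $|z|^4\Gamma(z)$.
\end{proof}

Pseudospectra of $2\times2$ matrices are also bounded by quartic curves, \cf~\eg~\cite{GMMSW}. The second lemma fits one of them inside the separating quartic.

\begin{lemma}\label{lem.oval}
Let $a\in\C$, $b\ge12$ and $q(z):=|z|^4-|z|^2-2\Re(az+bz^2)$. For every $\delta>0$ there is a $2\times2$ matrix $Q$ with
\[
0\in\sigma_{1/2}(Q)\subset\{z\in\C:q(z)<\delta\}.
\]
\end{lemma}

\begin{proof}
Put $\beta:=\sqrt{b+1/4}\ge7/2$. We first find $V\in\C$ such that
\begin{equation}\label{eq.V}
a=\big(|V|^2-\tfrac12\big)\overline V-bV,\qquad|V^2-b|\ge\beta.
\end{equation}
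The equation in \eqref{eq.V} holds at a minimum point of the coercive function
\[
V\mapsto|V|^4-|V|^2-2b\Re V^2-4\Re(aV).
\]
With $W:=V^2-b$, it can be written as
\begin{equation}\label{eq.aW}
a=\overline WV-\tfrac12\overline V.
\end{equation}
If this solution has $|W|<\beta$, then $|V|^2<b+\beta<(\beta+\frac12)^2$, and so
\[
|a|<(\beta+\tfrac12)^2=b+\beta+\tfrac12\le2b-7.
\]
In that case $V\mapsto b^{-1}\big((|V|^2-\frac12)\overline V-a\big)$ maps the disc $|V|\le2$ into itself. By Brouwer's theorem it has a fixed point there, and this point satisfies $|V^2-b|\ge b-4\ge\beta$. So \eqref{eq.V} can always be met.

Fix $V$ as in \eqref{eq.V} and let $W:=V^2-b$. Since $|W|^2-\frac14\ge b$,
\[
\big(|W|^2+\tfrac14\big)^2\ge|W|^2+b^2\ge\tfrac14\big(|W+b|+|W-b|\big)^2.
\]
We can therefore choose $\lm\in\C$ and $\gamma>0$ with
\[
\lm^2=\tfrac14(b-W),\qquad\gamma^2=|W|^2+\tfrac14-\tfrac12\big(|W+b|+|W-b|\big)+2\delta,
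\]
and we set
\[
Q:=\begin{pmatrix}V/2+\lm&\gamma\\0&V/2-\lm\end{pmatrix}.
\]
Then $\det(Q-z)=z^2-Vz+W/2$, and the singular values $s_1\ge s_2$ of $Q-z$ satisfy
\[
s_1^2+s_2^2=2|z-V/2|^2+|W|^2+\tfrac14-\tfrac12|V|^2+2\delta.
\]
As $|V|^2\le|W|+b\le|W|+|W|^2$, this sum exceeds $\frac12|W|(|W|-1)>4$. Thus $s_1>1/2$ for all $z$, and $\sigma_{1/2}(Q)=\{P<0\}$, where $P(z):=(s_1^2-\frac14)(s_2^2-\frac14)$. With $\tau:=\Re(\overline Vz)$,
\[
P(z)=|z|^2|z-V|^2+\Re\big(\overline W(z^2-Vz)\big)-\tfrac12|z|^2+\tfrac12\tau-\tfrac12\delta.
\]
By \eqref{eq.aW} and the identity $|V|^2|z|^2+\Re(\overline V^2z^2)=2\tau^2$, this becomes
\[
2P(z)=q(z)+\big(|z|^2-2\tau\big)^2-\delta.
\]
Hence $P(0)<0$, and $P(z)<0$ implies $q(z)<\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thm.set}}]
Put $E:=\C\setminus G$. Clearly iii) implies i).

i) $\Rightarrow$ ii): Let $\mu$ be supported in $E$ and satisfy \eqref{eq.iso} and \eqref{eq.small} with $r=\eps$. We may assume that $w=0$. Write $m_k:=\int|z|^k\dd\mu$. By \eqref{eq.small}, some point of $E$ has modulus less than $\eps$, so $0\in\rho(T)$ by the Neumann series. Let $x$ be any vector and $u:=T^{-2}x$. For $z\in E$,
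\[
\|x-z^2u\|=\|(T-z)(T+z)u\|\ge\eps\|T^{-1}x+zu\|.
\]
We square and integrate with respect to $\mu$. The mixed terms vanish by \eqref{eq.iso}, and therefore
\[
\|x\|^2+m_4\|u\|^2\ge\eps^2\|T^{-1}x\|^2+\eps^2m_2\|u\|^2.
\]
Since $m_4<\eps^2m_2$, it follows that $\|T^{-1}\|\le1/\eps$, that is, $0\in E$.

ii) $\Rightarrow$ iii): After a dilation, $\eps'=1/2$ and $r>5$. We show that every $w\in G$ satisfies $w\in\sigma_{1/2}(Q)\subset G$ for some $2\times2$ matrix $Q$. Translate so that $w=0$, apply Lemma~\ref{lem.sep} with $s=5$, and rotate so that $b\ge0$. Adding $24(|z|^2-\Re z^2)\ge0$ to the left-hand side of \eqref{eq.sep} gives
\[
q(z):=|z|^4-|z|^2-2\Re\big(az+(b+12)z^2\big)>0,\qquad z\in E.
\]
Since $E$ is closed and $q(z)\to\infty$ as $z\to\infty$, we have $q\ge\delta$ on $E$ for some $\delta>0$. Lemma~\ref{lem.oval} now provides $Q$. Countably many of the open sets $\sigma_{1/2}(Q)$ cover $G$, and iii) follows from \eqref{eq.sum}.

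Finally, pseudospectra of bounded operators are bounded. Conversely, if $G\subset B_L(0)$, then the Cauchy integral of $z(z-Q_k)^{-1}$ over $|z|=L$ gives $\|Q_k\|\le L^2/\eps'$ for all $k$.
\end{proof}

\begin{remark}\label{rem.three}
The uniform measure on the vertices of a regular polygon is isotropic. Hence, if $\|(T-z)^{-1}\|\le1/\eps$ at the vertices of an equilateral triangle, or of any regular polygon, with circumradius less than $\eps$, then the same bound holds at its centre. The operator $T=0$ shows that the radius, and thus the scale $r=\eps$ in Theorem~\ref{thm.set}, cannot be increased. We make no such claim for the constant $10$.
\end{remark}

The sectors in the next corollary resemble the directions of growth found in \cite{CGJ}. Here their size depends neither on the point nor on the operator.

\begin{corollary}\label{cor.length}
Let $T$ be a closed operator in a Hilbert space and let $\eps>0$.
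\begin{enumerate}[label=\rm{\roman*)}]
\item Every point of $\overline{\sigma_\eps(T)}$ is the vertex of an open sector of radius $\eps$ and opening $\pi/4$ that is contained in $\sigma_\eps(T)$.
\item In every open disc of diameter $\eps$, the set $\partial\sigma_\eps(T)$ is covered by $16$ rotated graphs of functions with Lipschitz constant $\cot(\pi/16)$. Its one-dimensional Hausdorff measure satisfies
\begin{equation}\label{eq.length}
\operatorname{length}\big(\partial\sigma_\eps(T)\big)\lesssim\frac{\operatorname{area}(\sigma_\eps(T))}{\eps}.
\end{equation}
\item Unless $1/\eps$ is the global minimum of the resolvent norm, the level set $\{z:\|(T-z)^{-1}\|=1/\eps\}$ equals $\partial\sigma_\eps(T)$. In particular, it has locally finite length.
\end{enumerate}
\end{corollary}

\begin{proof}
Put $G:=\sigma_\eps(T)$.

i) Suppose that $0\in G$ and let $0<s<\eps$. By Theorem~\ref{thm.set} and Lemma~\ref{lem.sep}, $G$ contains all $z$ with $|z|\le s$, $\Re(az)\ge0$ and $\Re(bz^2)\ge0$. The last condition holds on two opposite sectors of opening $\pi/2$. The second holds on a closed half-plane, which contains the bisecting ray of one of these sectors and hence one of its two halves. So every point of $G$ is the vertex of a sector in $G$ of radius $s$ and opening $\pi/4$. Now let the vertex tend to a given point of $\overline G$, let $s\to\eps$, and pass to a subsequence along which the directions converge. Every point of the open limit sector lies in one of the approximating sectors.

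ii) For $k=0,\dots,15$ put
\[
S_k:=\{t\e^{\ii\theta}:0<t<\eps,\ k\pi/8<\theta<(k+1)\pi/8\}.
\]
By i), the sets $Y_k:=\{w\in\partial G:w+S_k\subset G\}$ cover $\partial G$. If $w,w'\in Y_k$, then $w-w'\notin\pm S_k$. So the part of $Y_k$ in an open disc of diameter $\eps$ lies on a graph with Lipschitz constant $\cot(\pi/16)$ over the line perpendicular to the axis of $S_k$. In particular, the length of $\partial G$ in such a disc is $\lesssim\eps$.

Take a maximal set of points $w_n\in\partial G$ with mutual distances at least $\eps/2$. The discs $B_{\eps/2}(w_n)$ cover $\partial G$. The discs $B_{\eps/4}(w_n)$ are disjoint, and by i) each meets $G$ in a set of area at least $\pi\eps^2/128$. This gives \eqref{eq.length}.

iii) By continuity, the level set meets $\overline G$ exactly in $\partial G$. A point of the level set outside $\overline G$ is a local maximum of the subharmonic function $\|(T-z)^{-1}\|$, which therefore equals $1/\eps$ on an open set. By \cite[Thm.~3.2]{BS}, such a constant value is the global minimum.
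\end{proof}

At the exceptional level, the theorem determines which compact level sets occur.

\begin{corollary}\label{cor.plateau}
A non-empty compact set $E$ is the set of all global minimum points of the resolvent norm of some closed Hilbert space operator if and only if $E$ is isotropically convex at some scale.
\end{corollary}

\begin{proof}
If the minimum is $1/\eps$, then the set of minimum points is $\C\setminus\sigma_\eps(T)$, so the condition is necessary.

Conversely, use Theorem~\ref{thm.set} to choose $T$ and $\eps$ with $\sigma_\eps(T)=\C\setminus E$, and let $E\subset B_L(0)$. For integers $k>L+\eps$ put
\[
J_k:=\begin{pmatrix}k&\gamma_k\\0&k\end{pmatrix},\qquad\text{where}\quad\eps(\eps+\gamma_k)=(k-L)^2.
\]
The singular values of $J_k-z$ have difference $\gamma_k$ and product $|z-k|^2$. Hence $\sigma_\eps(J_k)=B_{k-L}(k)$ is disjoint from $E$, and $\Psi_{J_k}(z)\le|z-k|^2/\gamma_k\to\eps$ as $k\to\infty$ for every $z$. By \eqref{eq.sum}, the resolvent norm of $T\oplus\bigoplus_kJ_k$ equals $1/\eps$ on $E$ and is larger elsewhere.
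\end{proof}

Every union of open discs of one radius $\eps$ is the $\eps$-pseudospectrum of a diagonal operator. This covers all bounded open sets with smooth boundary, and also the complements of compact convex sets. The following examples show how the criterion decides cases with a singular boundary.

\begin{example}[Corners]
Suppose that $G$ coincides near $0$ with the sector $|\arg z|<\alpha$, where $0<\alpha<\pi/2$. Choose $\varphi$ with $\max\{\alpha,\pi/4\}<\varphi<\pi/2$ and put $t:=-\cos2\varphi/\cos\varphi>0$. The probability measure on $\e^{\ii\varphi},\e^{-\ii\varphi},-t$ with weights proportional to $1,1,2t^{-1}\cos\varphi$ is isotropic with centre $0$. Given $r>0$, a small dilate of it satisfies \eqref{eq.small} and is supported outside $\overline G$. A slight shift to the right preserves these properties and moves the centre into $G$. So $G$ is not a pseudospectrum of any closed Hilbert space operator. In particular, the interior of a bounded polygon is never one.
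\end{example}

\begin{example}[Nodes]
The Cassini region $\{|z^2-1|<c\}$, $c>0$, is a pseudospectrum of a Hilbert space operator if and only if $c\neq1$. For $c\ne1$ its boundary is smooth. For $c=1$ the points $h(\pm1\pm\ii)$, $h>0$, lie outside its closure, while small real $w\ne0$ lie inside it. Slight shifts of these squares violate Remark~\ref{rem.three}.

The two lobes for $c=1$ have opening $\pi/2$ at the origin. Every opening in $(\pi/2,\pi)$ does occur, since for $0<\eps<1$
\[
\sigma_\eps\left(\begin{pmatrix}0&\eps\\1/\eps&0\end{pmatrix}\right)=\big\{z\in\C:|z|^4<2\Re z^2+2\eps^2|z|^2\big\}.
\]
\end{example}

\section{Proof of the realisation theorem}\label{sec.proof}

Fix an admissible $\Psi$, with $\Omega$ and $\F$ as in Definition~\ref{def.adm}, and put $K:=\C\setminus\Omega\subset\overline{B_1(0)}$. Let $\Hol(\Omega)$ be the space of holomorphic functions on $\Omega$ that vanish at infinity. It contains $\F$, so $K\neq\emptyset$ by Liouville's theorem. The Lipschitz condition gives
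\begin{equation}\label{eq.Psi}
\begin{gathered}
\Psi(z)\le\dist(z,K)\le|z|+1,\\
\tfrac12\Psi(z)\le\Psi(\lm)\le\tfrac32\Psi(z)\quad\text{if }|\lm-z|\le\tfrac12\Psi(z).
\end{gathered}
\end{equation}
Let $N$ be a diagonal operator in $\ell^2$ with spectrum $K$. Then $\|(N-z)^{-1}\|\le1/\Psi(z)$ on $\Omega$.

We use the classical model in which the resolvent acts as a difference quotient. For $g\in\Hol(\Omega)$ and $z\in\Omega$ put
\[
\ell(g):=\lim_{\lm\to\infty}\lm g(\lm),\quad(Mg)(\lm):=\lm g(\lm)-\ell(g),\quad(R_zg)(\lm):=\frac{g(\lm)-g(z)}{\lm-z}.
\]
The maps $M$ and $R_z$ preserve $\Hol(\Omega)$, and
\begin{equation}\label{eq.model}
\ell(R_zg)=-g(z),\qquad(M-z)R_z=R_z(M-z)=I.
\end{equation}
The maximum principle yields
\begin{equation}\label{eq.ext}
|\lm g(\lm)|\le2\max_{|\zeta|=2}|g(\zeta)|,\qquad|\lm|\ge2,\quad g\in\Hol(\Omega).
\end{equation}
It remains to find suitable norms. In the Banach space case the desired bound can be built into a weighted supremum norm; a device of this kind is used for semigroups in \cite{BT}.

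\begin{proof}[Proof of Theorem~{\rm\ref{thm.fun}~i)}]
Let $\X$ be the Banach space of all $g\in\Hol(\Omega)$ with $\|g\|:=\sup_\Omega\Psi|g|<\infty$, and let $\|g\|\le1$. Then $|\ell(g)|\le1$. For $|\lm|\le2$ we have $\Psi|Mg|\le5$, and for $|\lm|\ge2$ we deduce $\Psi|Mg|\le15$ from \eqref{eq.Psi} and \eqref{eq.ext}. So $M$ is bounded in $\X$.

Let $z\in\Omega$ and $s:=\Psi(z)$. If $|\lm-z|\ge s/2$, then
\[
\Psi(\lm)|(R_zg)(\lm)|\le\frac{1+\Psi(\lm)/s}{|\lm-z|}\le\frac2{|\lm-z|}+\frac1s\le\frac5s.
\]
On the circle $|\lm-z|=s/2$ we have $|R_zg|\le6/s^2$ by \eqref{eq.Psi}. The same bound holds inside the circle, so $\Psi|R_zg|\le9/s$ there. Thus $\|R_z\|\le9/s$.

On the other hand, \eqref{eq.model} gives $\|R_z\|\ge\sup_{f\in\F}|f(z)|=1/s$. The operator $A:=M\oplus N$ in $\X\oplus_\infty\ell^2$ has the required properties.
\end{proof}

For claim ii) we treat one function $f\in\F$ at a time. The Hilbert space will consist of holomorphic functions of the form $fu+v$, where the non-holomorphic terms $u$ and $v$ lie in logarithmic modifications of $H^1$ and $L^2$. We identify $\C$ with $\R^2$, denote the Fourier transform by a hat, and put
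\[
\Lambda(\xi):=\log(\e+|\xi|),\qquad\omega(\xi):=(1+|\xi|)\Lambda(\xi)^{1/4},\qquad L_t:=\Lambda(1/t).
\]
Let $\U$ and $\V$ be the separable Hilbert spaces of tempered distributions with the norms
\[
\|u\|_\U:=\|\omega\,\hat u\|_{L^2},\qquad\|v\|_\V:=\|\Lambda^{-1/4}\hat v\|_{L^2}.
\]
For a function $\varphi$ we write $\varphi_{z,t}(\lm):=\varphi((\lm-z)/t)$. We shall use the elementary estimates
\begin{equation}\label{eq.log}
\Lambda(\xi+\eta)\le2\Lambda(\xi)\Lambda(\eta),\quad\Lambda(\xi/t)\le2L_t\Lambda(\xi),\quad\int_{|\xi|\le1/t}\frac{{\rm d}\xi}{\omega(\xi)^2}\lesssim L_t^{1/2}.
\end{equation}

\begin{lemma}\label{lem.bump}
Let $\varphi\in C_c^\infty(\C)$, $z\in\C$ and $0<t\le8$. For all $u\in\U$ and $v\in\V$, with constants depending only on $\varphi$,
\begin{align}
\int_{B_t(z)}|u|&\lesssim t^2L_t^{1/4}\|u\|_\U,&|\langle v,\varphi_{z,t}\rangle|&\lesssim tL_t^{1/4}\|v\|_\V,\label{eq.avg}\\
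\|\varphi_{z,t}u\|_\U&\lesssim L_t^{1/2}\|u\|_\U,&\|\varphi_{z,t}v\|_\V&\lesssim L_t^{1/4}\|v\|_\V.\label{eq.mult}
\end{align}
\end{lemma}

\begin{proof}
The Fourier transform of $\varphi_{z,t}$ has modulus $k(\xi):=t^2|\hat\varphi(t\xi)|$. By \eqref{eq.log},
\[
\|\Lambda^{1/4}k\|_{L^2}\lesssim tL_t^{1/4},\qquad\|\Lambda^{1/4}k\|_{L^1}\lesssim L_t^{1/4}.
\]
The first bound and the Cauchy--Schwarz inequality give \eqref{eq.avg} for $v$. The second bound, the inequality $\Lambda(\xi)^{-1/4}\lesssim\Lambda(\xi-\eta)^{1/4}\Lambda(\eta)^{-1/4}$ and Young's inequality give \eqref{eq.mult} for $v$.

Split $u=u_0+u_1$, where $\hat u_0$ is the restriction of $\hat u$ to $|\xi|\le1/t$. By \eqref{eq.log} and the Cauchy--Schwarz inequality,
\[
\|u_0\|_{L^\infty}\lesssim\|\hat u_0\|_{L^1}\lesssim L_t^{1/4}\|u\|_\U.
\]
Together with $\|u_1\|_{L^2}\lesssim t\|u\|_\U$, this gives \eqref{eq.avg} for $u$.

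Finally, $|\xi|\le(1+t|\xi-\eta|)\max\{|\eta|,1/t\}$, and $\omega(\kappa\eta)\lesssim\kappa^2\omega(\eta)$ for $\kappa\ge1$. Hence
\[
\omega(\xi)\lesssim(1+t|\xi-\eta|)^2\max\{\omega(\eta),\omega(1/t)\}.
\]
The function $\tilde k(\xi):=(1+t|\xi|)^2k(\xi)$ satisfies $\|\tilde k\|_{L^1}\lesssim1$ and $\|\tilde k\|_{L^2}\lesssim t$. Young's inequality yields
\[
\|\varphi_{z,t}u\|_\U\lesssim\omega(1/t)\|\tilde k\|_{L^2}\|\hat u_0\|_{L^1}+\|\tilde k\|_{L^1}\|\omega\,\hat u_1\|_{L^2}\lesssim L_t^{1/2}\|u\|_\U.\qedhere
\]
\end{proof}

From now on, $\chi\in C_c^\infty(B_2(0))$ is a fixed function with $0\le\chi\le1$ and $\chi=1$ on $B_1(0)$.

\begin{lemma}\label{lem.cauchy}
For $z\in\C$ and $0<t\le1$ there is $\psi\in C_c^\infty(\C)$ such that
\[
\psi(\lm)=\frac{1-\chi_{z,t}(\lm)}{\lm-z},\qquad\lm\in B_8(z),
\]
and, for all $u\in\U$ and $v\in\V$,
\[
\|\psi u\|_\U\lesssim t^{-1}L_t^{1/2}\|u\|_\U,\qquad\|\psi v\|_\V\lesssim t^{-1}L_t^{1/4}\|v\|_\V,\qquad\|\psi\|_\V\lesssim L_t^{1/4}.
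\]
\end{lemma}

\begin{proof}
The function $\varphi(\lm):=(\chi(\lm/2)-\chi(\lm))/\lm$ belongs to $C_c^\infty(\C)$. Let $t_j:=2^jt$, let $J$ be the first index with $t_J\ge8$, and put
\[
\psi(\lm):=\sum_{j=0}^{J-1}t_j^{-1}\varphi_{z,t_j}(\lm)=\frac{\chi_{z,t_J}(\lm)-\chi_{z,t}(\lm)}{\lm-z}.
\]
The first two bounds follow from \eqref{eq.mult}, since $L_{t_j}\le L_t$ and $\sum_jt_j^{-1}\le2/t$. Moreover,
\[
|\hat\psi(\xi)|\lesssim\sum_{j=0}^{J-1}\frac{t_j}{(1+t_j|\xi|)^2}\lesssim\min\Big\{\frac1{1+|\xi|},\frac1{t|\xi|^2}\Big\}.
\]
Therefore, by \eqref{eq.log},
\[
\|\psi\|_\V^2\lesssim\int_{|\xi|\le1/t}\frac{{\rm d}\xi}{\omega(\xi)^2}+\int_{|\xi|>1/t}\frac{{\rm d}\xi}{t^2|\xi|^4}\lesssim L_t^{1/2}.\qedhere
\]
\end{proof}

Fix $f\in\F$. Let $\H_f$ be the space of all $g\in\Hol(\Omega)$ that admit a representation
\begin{equation}\label{eq.rep}
g=fu+v\quad\text{as distributions on }\Omega\cap B_4(0),\qquad u\in\U,\ v\in\V.
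\end{equation}
Let $\|g\|_f$ be the infimum of $(\|u\|_\U^2+\|v\|_\V^2)^{1/2}$ over all such representations. None of the constants below depends on $f$ or $\Psi$.

\begin{lemma}\label{lem.space}
The space $(\H_f,\|\cdot\|_f)$ is a separable Hilbert space. It contains $f$, with $\|f\|_f\lesssim1$, and for $g\in\H_f$ and $z\in\Omega$,
\begin{equation}\label{eq.eval}
|g(z)|\lesssim\frac{L_{\Psi(z)}^{1/4}}{\Psi(z)}\|g\|_f,\qquad|\ell(g)|\lesssim\|g\|_f.
\end{equation}
\end{lemma}

\begin{proof}
First let $z\in\Omega$, $|z|\le2$, and put $t:=\Psi(z)/2\le3/2$. Then $B_t(z)\subset\Omega\cap B_4(0)$, and $|f|\le1/t$ on this disc by \eqref{eq.Psi}. Fix a radial $\varphi\in C_c^\infty(B_1(0))$ with integral $1$. For any representation \eqref{eq.rep}, the mean value property and \eqref{eq.avg} give
\[
|g(z)|=t^{-2}|\langle fu+v,\varphi_{z,t}\rangle|\lesssim t^{-1}L_t^{1/4}\big(\|u\|_\U+\|v\|_\V\big).
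\]
This proves the first estimate in \eqref{eq.eval} for $|z|\le2$. Since $\Psi\ge1$ on the circle $|z|=2$, \eqref{eq.ext} then shows that $|zg(z)|\lesssim\|g\|_f$ for $|z|\ge2$. With \eqref{eq.Psi}, this gives the rest of \eqref{eq.eval}.

Consider the pairs $(u,v)\in\U\oplus\V$ that represent some $g\in\Hol(\Omega)$. By \eqref{eq.eval}, the pair determines $g$, and convergence of pairs implies convergence of the functions, locally uniformly on $\Omega$ and uniformly near infinity. So these pairs form a closed subspace, on which the map $(u,v)\mapsto g$ has closed kernel. The space $\H_f$ is isometric to the quotient, and is therefore a separable Hilbert space. Finally, $f$ is represented by the pair $(\chi_{0,4},0)$.
\end{proof}

\begin{lemma}\label{lem.op}
The restriction $M_f$ of $M$ to $\H_f$ is a bounded operator in $\H_f$ with $\|M_f\|\lesssim1$. Moreover, $\Omega\subset\rho(M_f)$ and
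\begin{equation}\label{eq.Mf}
|f(z)|\lesssim\|(M_f-z)^{-1}\|\lesssim\frac{L_{\Psi(z)}^{1/2}}{\Psi(z)},\qquad z\in\Omega.
\end{equation}
\end{lemma}

\begin{proof}
Let $\|g\|_f\le1$ and take a representation \eqref{eq.rep} with $\|u\|_\U,\|v\|_\V\le2$. On $\Omega\cap B_4(0)$,
\[
Mg=f\cdot(\lm\chi_{0,4}u)+\big(\lm\chi_{0,4}v-\ell(g)\chi_{0,4}\big).
\]
By \eqref{eq.eval} and by \eqref{eq.mult} for the test function $\lm\chi_{0,4}$, with $z=0$ and $t=1$, we get $\|Mg\|_f\lesssim1$.

Let $z\in\Omega$ with $|z|\le2$, put $t:=\Psi(z)/4\le1$, and take $\psi$ from Lemma~\ref{lem.cauchy}. By \eqref{eq.Psi} and \eqref{eq.eval}, $|g|\lesssim t^{-1}L_t^{1/4}$ on $\overline{B_{2t}(z)}$. The maximum principle gives $|R_zg|\lesssim t^{-2}L_t^{1/4}$ on this disc. Hence $h:=\chi_{z,t}R_zg$, extended by zero, satisfies
\[
\|h\|_\V\lesssim\|h\|_{L^2}\lesssim t^{-1}L_t^{1/4}.
\]
Since $B_4(0)\subset B_8(z)$, we have, on $\Omega\cap B_4(0)$,
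\[
R_zg=\psi\,(g-g(z))+h=f\cdot(\psi u)+\big(\psi v-g(z)\psi+h\big).
\]
By Lemma~\ref{lem.cauchy}, each of $\|\psi u\|_\U$, $\|\psi v\|_\V$ and $|g(z)|\,\|\psi\|_\V$ is $\lesssim t^{-1}L_t^{1/2}$. Thus $R_zg\in\H_f$ and $\|R_zg\|_f\lesssim t^{-1}L_t^{1/2}$. In view of \eqref{eq.model}, $z\in\rho(M_f)$, $(M_f-z)^{-1}=R_z$, and the upper bound in \eqref{eq.Mf} holds.

Now let $|z|>2$. For fixed $\lm\in\Omega$, the function $\zeta\mapsto(R_\zeta g)(\lm)$ belongs to $\Hol(\Omega)$. So, pointwise on $\Omega$,
\[
R_zg=\frac1{2\pi\ii}\oint_{|\zeta|=2}\frac{R_\zeta g}{z-\zeta}\dd\zeta.
\]
The circle lies in $\rho(M_f)$, so the integral converges in $\H_f$. As point evaluations are continuous, it follows that $R_z$ is bounded in $\H_f$ and $z\in\rho(M_f)$. The maximum principle for $z(M_f-z)^{-1}$ on $|z|\ge2$ gives
\[
\|(M_f-z)^{-1}\|\lesssim\frac1{|z|}\lesssim\frac1{\Psi(z)}.
\]

Finally, for every $z\in\Omega$, \eqref{eq.model} and Lemma~\ref{lem.space} yield
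\[
|f(z)|=|\ell(R_zf)|\lesssim\|(M_f-z)^{-1}\|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thm.fun}~ii)}]
The open sets $\{z\in\Omega:\Psi(z)|f(z)|>1/2\}$, $f\in\F$, cover $\Omega$. Choose $f_1,f_2,\ldots\in\F$ whose sets already cover $\Omega$, and put
\[
S:=\diag(N,M_{f_1},M_{f_2},\dots).
\]
By Lemma~\ref{lem.op} and \eqref{eq.sum}, $S$ is bounded, $\Omega\subset\rho(S)$ and \eqref{eq.hilbert} holds. Since $K=\sigma(N)\subset\sigma(S)$, we conclude that $\sigma(S)=K$.
\end{proof}

\end{document}
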